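\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Non-vanishing of Fourier--Jacobi coefficients of Siegel cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let
\begin{equation*}
F=\sum_{m\geq 1}\phi_m\, e(m\tau')
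\end{equation*}
be the Fourier--Jacobi expansion of a non-zero Siegel cusp form of degree $n\geq 3$ and weight $k$ on the full modular group. We prove that only finitely many $\phi_m$ vanish, which answers the analogue of Lehmer's question in these degrees. More precisely, $\phi_m\neq 0$ for every $m\geq C_nk^A$, where $A$ is an absolute constant. Thus $F$ is determined by any single one of these coefficients. In degree three we also give a lower bound for the Petersson norm of $\phi_m$ which holds for all large $m$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
Lehmer \cite{Le} asked whether any coefficient of the discriminant function
\begin{equation*}
\Delta(z):=e(z)\prod_{j=1}^{\infty}\big(1-e(jz)\big)^{24},\qquad e(z):=\exp(2\pi i z),
\end{equation*}
is zero. Serre \cite{Se} proved that a positive proportion of them are non-zero, but it is not known that only finitely many vanish.

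Our subject is the corresponding question for the space $S_k(\Gamma_n)$ of Siegel cusp forms of weight $k$ on $\Gamma_n:=\Sp_{2n}(\Z)$. Each $F\in S_k(\Gamma_n)$ has a Fourier--Jacobi expansion
\begin{equation}\label{FJ}
F\begin{pmatrix} Z& z\\ z^t&\tau'\end{pmatrix}=\sum_{m=1}^{\infty}\phi_m(Z,z)\,e(m\tau'),
\end{equation}
where $\phi_m$ is a Jacobi cusp form of degree $n-1$ and index $m$. Some $\phi_m$ can vanish: if $F$ is the $j$th power of a cusp form, then $\phi_m=0$ for $m<j$. The natural form of Lehmer's question is therefore whether a non-zero $F$ can have infinitely many vanishing coefficients in \eqref{FJ}.

Non-zero Fourier--Jacobi coefficients are the starting point for the theorems of Saha \cite{Sa} and B\"ocherer--Das \cite{BD} on fundamental Fourier coefficients. They are also tied to central $L$-values by the refined Gan--Gross--Prasad conjecture. See Paul, Pitale, Saha and Schmidt \cite{PPSS} for degree two.

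The Rankin--Selberg theory of Kohnen--Skoruppa \cite{KS} and Yamazaki \cite{Yz} shows that the Petersson norms satisfy
\begin{equation*}
\sum_{m\leq x}\|\phi_m\|^2\asymp_F x^k
\end{equation*}
for large $x$, so infinitely many $\phi_m$ are non-zero. Non-vanishing along arithmetic progressions was studied by B\"ocherer--Bruinier--Kohnen \cite{BBK} and Gun--Kumar \cite{GK}. A theorem of Yamana \cite{Ya} implies that $\phi_p\neq 0$ for infinitely many primes $p$. For individual $m$, Kohnen \cite{Ko2} conjectured the upper bound
\begin{equation}\label{Kconj}
\|\phi_m\|^2\ll_{F,\eps} m^{k-1+\eps},
\end{equation}
and Wang and Yi \cite{WY} recently obtained the exponent $k-2/3+\eps$ in degree two. Kohnen--Sengupta \cite{KoS} and Kumar--Paul \cite{KP} proved much more precise results for Saito--Kurokawa and Ikeda lifts, where explicit formulas are available. We know of no earlier statement giving $\phi_m\neq0$ for all large $m$ when $F$ is a general cusp form.

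Our main result settles the question for $n\geq 3$, with a threshold that is polynomial in the weight.

\begin{theorem}\label{main}
There is an absolute constant $A$, and for each $n\geq 3$ a constant $C_n$, with the following property. If $k\geq 3$ and $F\in S_k(\Gamma_n)$ is non-zero, then
\begin{equation*}
\phi_m\neq 0\qquad\text{for every}\qquad m\geq C_nk^A.
\end{equation*}
\end{theorem}

Equivalently, the map $F\mapsto\phi_m$ is injective on $S_k(\Gamma_n)$ for each such $m$. Powers of a fixed cusp form show that $A\geq 1$ is necessary. We have not tried to optimise $A$.

In degree three we also obtain a lower bound to set beside \eqref{Kconj}.

\begin{theorem}\label{norm}
Let $k\geq 3$ and $\eps>0$. For all $m$ sufficiently large in terms of $k$ and $\eps$, and all $F\in S_k(\Gamma_3)$, we have
\begin{equation*}
\|\phi_m\|^2\gg_{k,\eps} m^{k-\frac52-\eps}\,\|F\|^2.
\end{equation*}
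\end{theorem}

\begin{remark}
Our method does not apply in degree two, where the question remains open. The constants $C_n$ and those in Theorem \ref{norm} depend on Siegel's lower bound for $L(1,\chi)$.
\end{remark}

Let $a_F(T)$ denote the Fourier coefficients of $F$. Then $\phi_m\neq0$ precisely when $m$ is primitively represented by some $T$ with $a_F(T)\neq 0$. For $n\geq 4$ a single $T$ can serve for all large $m$. In that range the finiteness statement, without the bound in $k$, can also be deduced from \cite{BD} and the classical theory of quaternary forms \cite[Chapter~11]{Ca}.

The essential case is $n=3$, where no finite set of matrices $T$ suffices. Indeed, a definite ternary form is anisotropic at some prime, so it fails to represent $j!$ primitively for all large $j$. We therefore let $T$ depend on $m$. We find a ternary block whose discriminant is square-free, coprime to $m$ and of size $k^{O(1)}m^{\eps}$, and then show that it primitively represents $m$.

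The block is built one row at a time. This follows the inductive scheme of Saha \cite{Sa} and B\"ocherer--Das \cite{BD}, which we make uniform in the weight, the level and $m$. The passage to elliptic cusp forms is in Section \ref{pre}, and the required sieve is in Sections \ref{hecke} and \ref{sieve}. The representation of $m$ is treated in Section \ref{ternary} by the method of Duke and Schulze-Pillot \cite{DSP}. It combines the Iwaniec--Duke bound, which comes from cancellation in sums of Kloosterman sums of half integral weight, with the Shimura correspondence. Theorems \ref{main} and \ref{norm} are proved in Sections \ref{pfmain} and \ref{pfnorm}.

\section{Preliminaries}\label{pre}
General references for Jacobi forms are \cite{EZ,Zi}. Let $\HH_s$ be the Siegel upper half space of degree $s$, and let $\Lambda_r$ be the set of positive definite half-integral symmetric $r\times r$ matrices. Put $M[U]:=U^tMU$ and
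\begin{equation*}
\disc M:=\begin{cases}\det(2M)&\text{if $r$ is even},\\ \frac12\det(2M)&\text{if $r$ is odd}.\end{cases}
\end{equation*}
This is a positive integer. The set $\Lambda_0$ consists of the empty matrix, of discriminant $1$.

For $F\in S_k(\Gamma_n)$ and $U\in\GL_n(\Z)$ we have
\begin{equation}\label{GL}
a_F(T[U])=(\det U)^ka_F(T).
\end{equation}
We say that $M\in\Lambda_r$ \emph{occurs in} $F$ if it is the lower right block of some $T\in\Lambda_n$ with $a_F(T)\neq0$. Let $r_M(m)$ be the number of $v\in\Z^r$ with $M[v]=m$, and let $r^*_M(m)$ count the primitive ones. A primitive vector is the last column of a unimodular matrix, so \eqref{GL} gives
\begin{equation}\label{occurs}
M\text{ occurs in }F\ \text{ and }\ r_M^*(m)>0\quad\Longrightarrow\quad\phi_m\neq0.
\end{equation}

Let
\begin{equation*}
\varphi(Z,\mathbf z)=\sum_{S,R}c(S,R)\,e\big(\tr(SZ)+\tr(R^t\mathbf z)\big),\qquad Z\in\HH_s,\quad \mathbf z\in\C^{s\times r},
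\end{equation*}
be a Jacobi cusp form of degree $s$, weight $k$ and index $M\in\Lambda_r$. Its theta components are
\begin{equation}\label{theta}
h_R(Z):=\sum_S c(S,R)\,e\Big(\tr\big((S-\tfrac14RM^{-1}R^t)Z\big)\Big).
\end{equation}
They depend only on the classes of the rows of $R$ in $\cA:=\Z^r/2M\Z^r$. The vector $h=(h_R)_{R\in\cA^s}$ is a cusp form of weight $k-r/2$ for a unitary Weil representation. In particular,
\begin{equation}\label{inv}
(\det\Im Z)^{k-\frac r2}\,|h(Z)|^2
\end{equation}
is $\Gamma_s$-invariant and attains its maximum.

When $s=1$ we write the coefficients as $c(j,u)$ with $j\in\Z$ and $u\in\Z^r$, and put
\begin{equation*}
M_{j,u}:=\begin{pmatrix} j&u^t/2\\ u/2&M\end{pmatrix}.
\end{equation*}
The group $\cA$ carries the non-degenerate quadratic form $Q(u):=\frac14M^{-1}[u]\bmod 1$, with bilinear form $B$. The map $\tau\mapsto\tau+1$ acts on $h$ through the operator $\mathbf T$ of multiplication by $e(-Q(u))$. Up to a scalar, $\tau\mapsto-1/\tau$ acts through the Fourier transform $\mathbf S$ attached to $B$. Each $h_u$ is a cusp form on $\Gamma(N)$, where $N$ is the level of $Q$.

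The use of Taylor coefficients in the next lemma follows \cite{BD}. We also need to bound the resulting weight.

\begin{lemma}\label{taylor}
Let $0\leq r<n$ and suppose that $M\in\Lambda_r$ occurs in $F\in S_k(\Gamma_n)$. There is a non-zero Jacobi cusp form of degree one, index $M$ and weight $k'$, with $k\leq k'\ll_n k$, such that $M_{j,u}$ occurs in $F$ whenever its coefficient $c(j,u)$ is non-zero.
\end{lemma}

\begin{proof}
Put $s:=n-r$. Let $\varphi$ be the non-zero Jacobi cusp form with coefficients $a_F\big(\begin{smallmatrix}S&R/2\\R^t/2&M\end{smallmatrix}\big)$. If $s=1$ we take $\varphi$ itself. Otherwise write
\begin{equation*}
Z=\begin{pmatrix}W&w\\w^t&\tau\end{pmatrix},\qquad\mathbf z=\begin{pmatrix}z'\\z^t\end{pmatrix},\qquad \tau\in\HH_1,\quad z\in\C^r,
\end{equation*}
and let $\nu$ be the order of vanishing of $\varphi$ along $w=0$. For $\gamma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})\in\SL_2(\Z)$ and $J:=c\tau+d$, the substitution
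\begin{equation*}
(W,w,\tau,z',z)\mapsto\Big(W-\frac{cww^t}{J},\ \frac wJ,\ \gamma\tau,\ z'-\frac{cwz^t}{J},\ \frac zJ\Big)
\end{equation*}
multiplies $\varphi$ by $J^ke(cM[z]/J)$. For $\lambda\in\Z^r$, the substitution $(z',z)\mapsto(z'+w\lambda^t,z+\lambda\tau)$ multiplies it by $e(-M[\lambda]\tau-2\lambda^tMz)$. In both cases $W$ and $z'$ change by $O(|w|)$.

It follows that, for fixed $W$ and $z'$, the coefficient of any monomial of degree $\nu$ in $w$ is a Jacobi form in $(\tau,z)$ of weight $k+\nu$ and index $M$. Choose the monomial, $W$ and $z'$ so that this form is non-zero. Its coefficient $c(j,u)$ is a convergent linear combination of the $a_F(T)$ for which $T$ has lower right block $M_{j,u}$. In particular it is a cusp form.

It remains to show that $\nu\ll_nk$. Up to an exponential factor, each $h_R$ is a Fourier coefficient of $\varphi$ in $\mathbf z$. Hence $h$ vanishes to order at least $\nu$ along $w=0$. Let \eqref{inv} be maximal at a point $Z_1$ of Siegel's fundamental domain. Let $Z(\zeta)$ be obtained from $Z_1$ by multiplying $w$ by $\zeta\in\C$.

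The real part of $Z_1$ is bounded, and $\Im Z_1$ is comparable with its diagonal, whose entries are at least $\sqrt3/2$. So there are a bounded convex neighbourhood $\Omega$ of $[0,1]$ and a constant $c>0$, depending only on $s$, such that
\begin{equation*}
c\,\Im Z_1\leq\Im Z(\zeta)\leq c^{-1}\Im Z_1\qquad(\zeta\in\Omega).
\end{equation*}
By maximality, $|h(Z(\zeta))|\leq C^k|h(Z_1)|$ on $\Omega$, with $C$ depending only on $n$. Let $\sigma$ map $\Omega$ conformally onto the unit disc with $\sigma(0)=0$. Schwarz's lemma gives
\begin{equation*}
|h(Z_1)|\leq|\sigma(1)|^{\nu}C^k|h(Z_1)|.
\end{equation*}
Since $|\sigma(1)|<1$, we obtain $\nu\ll_nk$.
\end{proof}

Non-vanishing of primitive theta components is proved in greater generality in \cite{BD}. The cases that we need have a short proof.

\begin{lemma}\label{primitive}
Let $M\in\Lambda_r$ have odd square-free discriminant $D$, and put $N:=1,\,4D,\,D$ for $r=0,1,2$ respectively. Let $c(j,u)$ be the coefficients of a non-zero Jacobi cusp form of degree one, index $M$ and weight $k'$. Then for some $u\in\Z^r$,
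\begin{equation*}
g(\tau):=\sum_jc(j,u)\,e\big(\disc(M_{j,u})\,\tau\big)
\end{equation*}
is a non-zero cusp form of weight $k'-r/2$ on $\Gamma_1(N^2)$, supported on exponents coprime to $N$.
\end{lemma}

\begin{proof}
The group $\cA$ has square-free order $1$, $2D$ or $D$. By non-degeneracy, if $u\in\cA$ has order $l$, then $Q(u)$ has exact denominator $N_l$, where $N_l:=l$ for odd $l$ and $N_l:=2l$ for even $l$. Thus $Q$ has level $N$. In each case
\begin{equation*}
\disc M_{j,u}=N\big(j-\tfrac14M^{-1}[u]\big),
\end{equation*}
so $g(\tau)=h_u(N\tau)$ is a cusp form on $\Gamma_1(N^2)$. Its exponents are coprime to $N$ if $u$ generates $\cA$. We must therefore show that $h_u\neq0$ for some generator $u$.

The span $V\subseteq\C[\cA]$ of the values of $h$ is non-zero and stable under $\mathbf T$ and $\mathbf S$. Let $v\in V$ be an eigenvector of $\mathbf T$. Since $Q$ is constant on its support, $v$ is supported on elements of a single order $l$. Write $\cA=\cA'\oplus\cA''$ with $|\cA'|=l$. Then $v=v'\otimes\delta_0$, where $v'$ is supported on generators of $\cA'$.

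As $N_lQ$ vanishes on $\cA'$, we have $\mathbf S^{-1}\mathbf T^{N_l}\mathbf S=1\otimes\mathbf G$. The entries of $\mathbf G$ have the form
\begin{equation*}
\frac1{|\cA''|}\sum_{x\in\cA''}e\big({-N_l}Q(x)+B(x,y)\big),\qquad y\in\cA''.
\end{equation*}
They have modulus $|\cA''|^{-1/2}$ because $N_l$ is coprime to $|\cA''|$. Hence $v'\otimes\mathbf G\delta_0\in V$ is non-zero at a generator of $\cA$.
\end{proof}

\section{Hecke theory for elliptic cusp forms}\label{hecke}
Let $\kappa\in\frac12\Z$ with $\kappa\geq2$, and let $S_\kappa(N)$ be the space of cusp forms of weight $\kappa$ on $\Gamma_1(N)$. When $\kappa\notin\Z$ we assume that $4\mid N$ and use the theta multiplier. For $g\in S_\kappa(N)$ write
\begin{equation*}
g(\tau)=\sum_{t\geq1}\lambda_g(t)\,t^{\frac{\kappa-1}2}e(t\tau),\qquad\|g\|^2:=\int_{\Gamma_1(N)\backslash\HH_1}y^\kappa|g|^2\,\frac{dx\,dy}{y^2},
\end{equation*}
and set $\lambda_g(t):=0$ for $t\notin\Z$. For a prime $p\nmid N$, the diamond operator $\langle p\rangle$ is unitary.

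\begin{lemma}\label{multiples}
Let $g\in S_\kappa(N)$ and let $p\nmid N$ be prime. Let $q=p^2$, or let $q=p$ and $\kappa\in\Z$. There are $g_1,g_2,g_3\in S_\kappa(N)$ with $\|g_i\|\leq5\|g\|$, and integers $q_1,q_2,q_3\geq q$, such that
\begin{equation*}
|\lambda_g(t)|\leq\sum_{i=1}^3|\lambda_{g_i}(t/q_i)|\qquad\text{whenever }q\mid t.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mathcal T:=p^{(1-\kappa)/2}T_p$ if $\kappa\in\Z$, and $\mathcal T:=p^{1-\kappa}T_{p^2}$ otherwise. This operator is normal. Its eigenvalues have modulus at most $2$ by Deligne's bound \cite{De}, applied to the Shimura lift \cite{Sh1,Ni} when $\kappa\notin\Z$. Thus $\|\mathcal T\|\leq2$.

For $\kappa\in\Z$ we have
\begin{align*}
\lambda_g(pt)&=\lambda_{\mathcal Tg}(t)-\lambda_{\langle p\rangle g}(t/p),\\
\lambda_g(p^2t)&=\lambda_{(\mathcal T^2-\langle p\rangle)g}(t)-\lambda_{\langle p\rangle\mathcal Tg}(t/p).
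\end{align*}
For $\kappa\notin\Z$, \cite[Theorem~1.7]{Sh1} gives
\begin{equation*}
\lambda_g(p^2t)=\lambda_{\mathcal Tg}(t)-p^{-\frac12}\Big(\frac{(-1)^{\kappa-1/2}t}{p}\Big)\lambda_{\langle p\rangle g}(t)-\lambda_{\langle p\rangle^2g}(t/p^2).
\end{equation*}
The lemma follows from these identities.
\end{proof}

The following fact is well known (cf.\ \cite{SS}).

\begin{lemma}\label{remove}
Let $g\in S_\kappa(N)$ be non-zero and let $p\nmid N$ be prime. Deleting from $g$ all terms with $p\mid t$ leaves a non-zero element of $S_\kappa(Np^2)$.
\end{lemma}

\begin{proof}
What remains is $g(\tau)-p^{-1}\sum_{a\bmod p}g(\tau+a/p)$, which lies in $S_\kappa(Np^2)$. Suppose that it is zero. Then the stabiliser $G$ of $y^\kappa|g|^2$ in $\SL_2(\R)$ is a closed subgroup containing $\Gamma_1(N)$ and $(\begin{smallmatrix}1&1/p\\0&1\end{smallmatrix})$. Its Lie algebra is normalised by $\Gamma_1(N)$, so $G$ is discrete or is all of $\SL_2(\R)$.

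The second case forces $g=0$. In the first case $\Gamma_1(N)$ has finite index in $G$, so all traces in $G$ are algebraic integers. But $(\begin{smallmatrix}1&1/p\\0&1\end{smallmatrix})(\begin{smallmatrix}1&0\\N&1\end{smallmatrix})$ has trace $2+N/p$.
\end{proof}

\section{Bound for the first square-free coefficient}\label{sieve}
We begin with a mean value estimate which is uniform in the weight and level. Put
\begin{equation*}
V(x):=\int_x^\infty y^{\kappa-2}e^{-4\pi y}\,dy,\qquad c_N:=\frac{\pi}{N^2}\prod_{p\nmid N}\Big(1-\frac1{p^2}\Big)\geq\frac1{N^2}.
\end{equation*}

\begin{lemma}\label{mean}
Let $N\geq5$ and $g\in S_\kappa(N)$. For every $X>0$ we have, with an absolute implied constant,
\begin{equation*}
\sum_{t\geq1}|\lambda_g(t)|^2\,V(t/X)=\|g\|^2\Big(c_NX+O\big(\kappa NX^{\frac34}\big)\Big).
\end{equation*}
\end{lemma}

\begin{proof}
By Parseval's identity and folding, the left side equals
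\begin{equation}\label{fold}
\int_{1/X}^\infty\int_0^1y^\kappa|g|^2\,\frac{dx\,dy}{y^2}=\int_{\Gamma_1(N)\backslash\HH_1}y^\kappa|g(\tau)|^2E(\tau)\,\frac{dx\,dy}{y^2},
\end{equation}
where $E(\tau)$ counts the coprime pairs $(c,d)\equiv(0,1)\pmod N$ with $|c\tau+d|^2\leq Xy$.

Let $H:=\max_{\gamma\in\SL_2(\Z)}\Im\gamma\tau\geq\sqrt3/2$. The lattice $L:=y^{-1/2}(\Z\tau+\Z)$ has covolume $1$, and its shortest vector has length $H^{-1/2}$. A coset of $NL$ therefore has $\pi\rho^2/N^2+O(1+\rho\sqrt H)$ points in a disc of radius $\rho$. We detect coprimality by M\"obius inversion, in which only divisors coprime to $N$ and at most $\sqrt{XH}$ appear. This gives
\begin{equation*}
E(\tau)=c_NX+O\big((XH)^{\frac34}\big).
\end{equation*}
The same estimate holds when $XH<1$, since then $E(\tau)=0$.

It now suffices to show that replacing $E$ by $H$ on the right of \eqref{fold} gives $O(\kappa N\|g\|^2)$. The region $H\leq1$ contributes at most $\|g\|^2$. The region $H>1$ is a disjoint union of cusp neighbourhoods. After moving the cusp to $\infty$ by an element of $\SL_2(\Z)$, each is a strip $y>1$ of width at most $N$ on which $H=y$. The frequencies $\xi$ in the expansion of $g$ there satisfy $\xi\geq1/(4N)$.

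Integrating the derivative of $(y-1)y^{\kappa-2}e^{-4\pi\xi y}$ over $[1,\infty)$ shows that
\begin{equation*}
\int_1^\infty y^{\kappa-1}e^{-4\pi\xi y}\,dy\leq\Big(1+\frac{\kappa-1}{4\pi\xi}\Big)\int_1^\infty y^{\kappa-2}e^{-4\pi\xi y}\,dy.
\end{equation*}
Parseval's identity in each strip completes the proof.
\end{proof}

The next result is a uniform version of Saha's square-free sieve \cite{Sa}, with an added coprimality condition. For bounds on the first square-free coefficient in integral weight, see also \cite{AD}.

\begin{prop}\label{first}
Let $g\in S_\kappa(N)$ be non-zero and supported on exponents coprime to $N$. Let $m\geq1$, with $m=1$ if $\kappa\notin\Z$. Then there is a square-free integer $t$, coprime to $2m$, such that
\begin{equation*}
\lambda_g(t)\neq0\qquad\text{and}\qquad t\ll_\eps\kappa^5N^{12}m^\eps.
\end{equation*}
\end{prop}

\begin{proof}
Put $P:=\max\big(P_0,(\log m)^{0.999}\big)$ with $P_0$ a large absolute constant. By Mertens' theorem, the reciprocals of the primes in $(P,\log m]$ sum to at most $0.0011+O(1/\log P)$. Those of the prime factors of $m$ exceeding $\max(P,\log m)$ sum to at most $1/\log P$. We may therefore choose $P_0$ so that
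\begin{equation}\label{small}
\sum_{p>P}\frac1{p^2}+\sum_{p>P,\ p\mid m}\frac1p\leq\frac1{450}.
\end{equation}

Apply Lemma \ref{remove} in turn to each prime $p\leq P$ not dividing $N$. We obtain a non-zero form $f$ whose non-zero coefficients are coefficients of $g$. Its level satisfies
\begin{equation*}
N'\leq16^PN\ll_\eps Nm^\eps,
\end{equation*}
and is divisible by every prime $p\leq P$. The form $f$ is supported on exponents coprime to $N'$. Normalise it so that $\|f\|=1$.

Let $\mathcal Q$ consist of the numbers $p^2$ with $p\nmid N'$, together with the primes $p\mid m$ with $p\nmid N'$. For $q\in\mathcal Q$, Lemmas \ref{multiples} and \ref{mean} and the Cauchy--Schwarz inequality give
\begin{equation*}
\sum_{q\mid t}|\lambda_f(t)|^2V(t/X)\leq225\,c_{N'}\frac Xq+O\Big(\kappa N'\Big(\frac Xq\Big)^{\frac34}\Big).
\end{equation*}
We have $\sum_{q\in\mathcal Q}q^{-3/4}\ll\log 3m$. Take $X:=C(\kappa N'^3\log3m)^4$ with $C$ a large absolute constant. Then \eqref{small} and Lemma \ref{mean} yield
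\begin{equation}\label{sifted}
\sum_{\substack{t\text{ square-free}\\(t,2m)=1}}|\lambda_f(t)|^2V(t/X)\geq\frac13c_{N'}X.
\end{equation}

Finally, $V(x)\leq2^{\kappa-1}e^{-2\pi x}V(x/2)$. By Lemma \ref{mean} with $2X$ in place of $X$, the terms with $t>\kappa X$ contribute at most $2(2e^{-2\pi})^\kappa c_{N'}X<c_{N'}X/3$. Hence \eqref{sifted} has a non-zero term with $t\leq\kappa X$.
\end{proof}

\section{Estimates for ternary quadratic forms}\label{ternary}
The main input of this section is the bound of Iwaniec \cite{Iw} and Duke \cite{Du1}, with polynomial dependence on the level. Such dependence was established in \cite{Du2}. The statement below is a weak form of a special case of Waibel's theorem. For odd square-free $D$, the space $S_{3/2}(\Gamma_0(4D))$ contains no unary theta series, so none need to be excluded.

\begin{prop}[{\cite[Theorem~1]{Wa}}]\label{duke}
Let $D$ be odd and square-free, and let $f=\sum b(t)e(t\tau)\in S_{3/2}(\Gamma_0(4D))$ have Petersson norm $1$. For every fundamental discriminant $\delta<0$ we have
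\begin{equation*}
b(|\delta|)\ll_\eps D^{O(1)}|\delta|^{\frac{13}{28}+\eps},
\end{equation*}
where the exponent of $D$ is absolute.
\end{prop}

We also use Kohnen's theory \cite{Ko1}. Let $S^+(4D)$ be the subspace of forms supported on exponents $t\equiv0,3\pmod4$. It has an orthonormal basis of eigenforms for the Hecke operators at all primes $p\nmid D$, including $p=2$. Their eigenvalues $a(\cdot)$ are those of weight two newforms of level dividing $D$. For such an eigenform and $(l,D)=1$ we have
\begin{equation}\label{squarepart}
b(|\delta|l^2)=b(|\delta|)\sum_{j\mid l}\mu(j)\Big(\frac\delta j\Big)a(l/j)\ll_\eps|b(|\delta|)|\,l^{\frac12+\eps}.
\end{equation}

\begin{prop}\label{represent}
There is an absolute constant $A_0$ with the following property. Let $T\in\Lambda_3$ have odd square-free discriminant $D$, and let $0<\eps<1/200$. If $m$ is coprime to $D$, sufficiently large in terms of $\eps$, and at least $D^{A_0}$, then
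\begin{equation*}
r_T^*(m)\gg_\eps D^{-1}m^{\frac12-\eps}.
\end{equation*}
\end{prop}

\begin{proof}
Let $\bar r(m)$ and $\bar r^*(m)$ be the averages of $r_T(m)$ and $r_T^*(m)$ over the genus of $T$, with the usual weights. Siegel's formula reads
\begin{equation*}
\bar r^*(m)=4\pi\sqrt{m/D}\ \prod_p\beta_p,
\end{equation*}
where $\beta_p$ is the density of primitive solutions of $T[v]=m$ over $\Z_p$.

For $p\nmid D$, the form $T$ is $\Z_p$-equivalent to $xy-Dz^2$. Solutions with $x$ odd give $\beta_2\geq1/2$. For odd $p\nmid D$, counting modulo $p$ and applying Hensel's lemma gives
\begin{equation*}
\beta_p=1+\frac1p\Big(\frac{-Dm}p\Big)\quad\text{if }p\nmid m,\qquad\beta_p=1-\frac1{p^2}\quad\text{if }p\mid m.
\end{equation*}
For $p\mid D$, the form has rank two modulo $p$ and $m$ is a unit, so $\beta_p=1\pm1/p$. Siegel's bound for $L(1,\chi)$ now gives
\begin{equation}\label{genus}
\bar r^*(m)\gg_\eps D^{-1}m^{\frac12-\eps}.
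\end{equation}

To compare $T$ with its genus, let $T^\#:=DT^{-1}$ be the adjugate of $2T$. This is the form of the dual lattice, scaled by $4D$. A dual vector of integral norm lies in the original lattice, since otherwise it would generate an overlattice whose discriminant $D/j^2$ is an integer for some $j>1$. Thus
\begin{equation}\label{adjoint}
r_T(m)=r_{T^\#}(4Dm).
\end{equation}
The form $T^\#$ has level $4D$ and $\det(2T^\#)=32D^2$. Its values are discriminants of binary sublattices of $T$, so they are congruent to $0$ or $3$ modulo $4$. Hence the difference $f$ between its theta series and the genus average lies in $S^+(4D)$.

We next bound $f$. Attach to each form in the genus of $T^\#$ its vector-valued theta series, indexed by their common discriminant form. If $\Theta$ is the difference of two of these, then $y^{3/4}|\Theta|$ is $\SL_2(\Z)$-invariant and $\Theta$ has no constant term. Non-zero vectors in the relevant dual lattices have norm at least $1/(4D)$. By packing, $O((Dx)^{3/2})$ of them have norm at most $x$. It follows that $|\Theta|\ll(D/y)^{3/2}$. Applying this for $y\geq\sqrt3/2$ and using invariance, we find that $y^{3/4}|f|\ll D^{3/2}$ everywhere. The Petersson norm of $f$ is therefore $D^{O(1)}$.

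Write $-4Dm=\delta l^2$ with $\delta$ fundamental. Then $(l,D)=1$. Expand $f$ in Kohnen's basis, which has $D^{O(1)}$ elements. Proposition \ref{duke}, \eqref{squarepart} and \eqref{adjoint} give
\begin{equation*}
r_T(m)-\bar r(m)\ll_\eps D^{O(1)}m^{\frac{13}{28}+\eps}.
\end{equation*}
Since $r_T^*(m)=\sum_{j^2\mid m}\mu(j)r_T(m/j^2)$, the same bound holds for $r_T^*(m)-\bar r^*(m)$. Comparison with \eqref{genus} proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfmain}
\begin{prop}\label{block}
Let $n,k\geq3$, let $F\in S_k(\Gamma_n)$ be non-zero and let $m\geq1$. Then some $T\in\Lambda_3$ occurs in $F$ whose discriminant is square-free, coprime to $2m$, and satisfies
\begin{equation*}
\disc T\ll_{n,\eps}k^{3005}m^\eps.
\end{equation*}
\end{prop}

To deduce Theorem \ref{main}, apply Proposition \ref{block} with $\eps=1/(2A_0)$. Then
\begin{equation*}
(\disc T)^{A_0}\ll_nk^{3005A_0}m^{\frac12}.
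\end{equation*}
This is at most $m$ when $m\geq C_nk^{6010A_0}$ and $C_n$ is large enough. Proposition \ref{represent} gives $r_T^*(m)>0$, and \eqref{occurs} gives $\phi_m\neq0$.

\begin{proof}[Proof of Proposition \ref{block}]
We construct matrices $M_r\in\Lambda_r$, for $0\leq r\leq3$, which occur in $F$ and have odd square-free discriminants $D_r$. The empty matrix $M_0$ occurs because $F\neq0$.

Suppose that $r\leq2$ and that $M_r$ has been found. Lemmas \ref{taylor} and \ref{primitive} provide a non-zero cusp form $g$ of weight $\kappa$, with $2\leq k-r/2\leq\kappa\ll_nk$. Its level is at most $16D_r^2$, and it is supported on exponents coprime to that level. Each $t$ with $\lambda_g(t)\neq0$ is the discriminant of a matrix in $\Lambda_{r+1}$ which occurs in $F$.

Apply Proposition \ref{first} to $g$. For $r=0,1$ we use it with $1$ in place of $m$. For $r=2$ the weight $\kappa$ is integral, and we use it with the given $m$. This produces $M_{r+1}$, and successively
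\begin{equation*}
D_1\ll_nk^5,\qquad D_2\ll_nk^5D_1^{24}\ll_nk^{125},\qquad D_3\ll_{n,\eps}k^5D_2^{24}m^\eps\ll_{n,\eps}k^{3005}m^\eps.
\end{equation*}
Since $(D_3,2m)=1$, we may take $T:=M_3$.
\end{proof}

\section{Proof of Theorem \ref{norm}}\label{pfnorm}
Let $n=3$ and write $Z=X+iY\in\HH_2$. The theta decomposition \cite{Zi} expresses the Petersson norm of $\phi_m$, up to an absolute constant factor, as
\begin{equation}\label{petersson}
\|\phi_m\|^2=\frac1m\int_{\Gamma_2\backslash\HH_2}\ \sum_{R\in(\Z/2m\Z)^2}|h_R(Z)|^2(\det Y)^{k-\frac72}\,dX\,dY.
\end{equation}

\begin{prop}\label{lower}
Let $F\in S_k(\Gamma_3)$ and let $T\in\Lambda_3$ have discriminant $D$. Then
\begin{equation*}
\|\phi_m\|^2\gg_km^{k-3}D^{2-k}|a_F(T)|^2\Big(r_T^*(m)-O_\eps\big(D^{\frac32}m^\eps\big)\Big).
\end{equation*}
\end{prop}

We first deduce Theorem \ref{norm}. Let $J:=\dim S_k(\Gamma_3)$ and let $\eta>0$ be small. By Proposition \ref{block}, there are $T_1,\dots,T_J$ for which the functionals $F\mapsto a_F(T_i)$ are linearly independent, and whose discriminants are square-free, coprime to $2m$ and $O_{k,\eta}(m^\eta)$.

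Fix a basis of $S_k(\Gamma_3)$ with integral Fourier coefficients \cite{Sh2}. In this basis the functionals form an invertible integer matrix. Its entries are $O_{k,\eta}(m^{k\eta/2})$ by Hecke's bound. Cramer's rule then shows that
\begin{equation*}
\max_i|a_F(T_i)|\gg_{k,\eta}m^{-Jk\eta}\|F\|.
\end{equation*}
Apply Propositions \ref{represent} and \ref{lower} to a matrix attaining this maximum. Theorem \ref{norm} follows when $\eta$ is small in terms of $k$ and $\eps$.

\begin{proof}[Proof of Proposition \ref{lower}]
Let $\mathcal P$ be the set of positive definite $Y$ such that $Y[x]\geq2$ for all non-zero $x\in\Z^2$. If $\Im Z\in\mathcal P$, then every element of $\Gamma_2$ with non-zero lower left block strictly decreases $\det\Im Z$. Two such points can therefore be equivalent only under the Siegel parabolic subgroup. Restrict \eqref{petersson} to this region and integrate over $X$. By \eqref{theta},
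\begin{equation}\label{cusp}
\|\phi_m\|^2\gg\frac1m\int_{\mathcal P/\GL_2(\Z)}\sum_{T'}|a_F(T')|^2e^{-4\pi\tr(S(T')Y)}(\det Y)^{k-\frac72}\,dY.
\end{equation}
Here $T'=\big(\begin{smallmatrix}S&R/2\\R^t/2&m\end{smallmatrix}\big)\in\Lambda_3$, with $R$ taken modulo $2m$, and $S(T'):=S-RR^t/(4m)$. The group $\GL_2(\Z)$ permutes the terms, with stabilisers of order at most $12$.

Let $v$ be primitive with $T[v]=m$. Choose a unimodular $U$ with last column $v$, and put $S_v:=S(T[U])$. The matrix $T[U]$ determines an orbit of terms in \eqref{cusp}. At most $48$ vectors give the same orbit, since $T$ has at most $48$ automorphisms. Unfolding these orbits and using \eqref{GL}, we obtain
\begin{equation}\label{unfold}
\|\phi_m\|^2\gg\frac{|a_F(T)|^2}m\sum_v\int_{\mathcal P}e^{-4\pi\tr(S_vY)}(\det Y)^{k-\frac72}\,dY.
\end{equation}

We have $\det S_v=D/(4m)$. If $S_v^{-1}\in\mathcal P$, then $\mathcal P$ contains every $Y>S_v^{-1}$. The substitution $Y=S_v^{-1/2}Y'S_v^{-1/2}$ then shows that the integral in \eqref{unfold} is
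\begin{equation*}
\gg_k(\det S_v)^{2-k}\gg(m/D)^{k-2}.
\end{equation*}

It remains to count the $v$ with $S_v^{-1}\notin\mathcal P$. The form $S_v^{-1}$ is the restriction of $T^{-1}$ to $\{\xi\in\Z^3:\xi^tv=0\}$. So each such $v$ satisfies $\xi^tv=0$ for some non-zero $\xi\in\Z^3$ with $T^{-1}[\xi]<2$. Since $DT^{-1}$ is integral, there are $O(D^{3/2})$ such $\xi$. For each of them, $v$ is a representation of $m$ by a positive definite integral binary form. There are $O_\eps(m^\eps)$ of these, uniformly in the form, and the proposition follows.
\end{proof}

\end{document}
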